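\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Rtwo}{\mathring{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title[A $\sqrt n$ Barrier for the Ricci Flow]
{A $\sqrt n$ Barrier for Ricci Flow Sphere Theorems\\ under the Curvature Operator of the Second Kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li conjectured that a closed $n$-manifold with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind is diffeomorphic to a spherical space form. The known cases rest on convergence of the Ricci flow or on surgery along necks. We prove that in high dimensions both mechanisms fail far below the conjectured threshold. There is a $C\sqrt n$-positive metric on $\Sph^n$ whose normalized Ricci flow does not converge, and a $Cn^{2/3}$-positive metric whose flow develops a local singularity without forming any neck. The flow also fails to preserve Li's condition. Finally, we show that the order $\sqrt n$ is optimal among $O(n-1)$-invariant metrics, where $\sqrt{n-2}$-positivity implies convergence to a round metric.
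\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold acts on traceless symmetric two-tensors by a self-adjoint operator $\Rtwo$, the curvature operator of the second kind. Nishikawa \cite{Nis86} conjectured that only spherical space forms carry closed metrics with $\Rtwo>0$. Cao, Gursky, and Tran \cite{CGT23} proved this, assuming only two-positivity. The hypothesis was relaxed to three-positivity by Li \cite{Li24}, and to $\frac{10}{3}$-positivity by Cheng and Wang \cite{CW26}. Each of these hypotheses implies the PIC1 condition. By Brendle's theorem \cite{Bre08}, the normalized Ricci flow then converges to a round metric.

Cheng and Wang also showed that $\frac{10}{3}$ cannot be increased if one wants to deduce PIC1. To go further one can allow singularities. Li \cite{Li22} proved that $4\frac12$-positivity implies positive isotropic curvature and positive Ricci curvature. Ricci flow with surgery along necks, due to Hamilton \cite{Ham97}, Brendle \cite{Bre19}, and in all dimensions Brendle and Tsiamis \cite{BT26}, then identifies the universal cover as the standard sphere. The Bochner technique works in a much larger range: Nienhaus, Petersen, and Wink \cite{NPW23} obtained a rational homology sphere theorem from $\frac{n+2}{2}$-positivity.

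We fix the terminology. Write $\lambda_1\le\dots\le\lambda_N$ for the eigenvalues of $\Rtwo$, where $N=\frac{(n-1)(n+2)}2$. For real $\alpha\in[1,N)$, a metric is called \emph{$\alpha$-positive} if
\[
\lambda_1+\dots+\lambda_{\lfloor\alpha\rfloor}+(\alpha-\lfloor\alpha\rfloor)\lambda_{\lfloor\alpha\rfloor+1}>0
\]
at every point. The condition becomes weaker as $\alpha$ increases. An \emph{$\epsilon$-neck} is an open set which, after scaling, is $\epsilon$-close in $C^{\lfloor1/\epsilon\rfloor}$ to the round cylinder $\Sph^{n-1}\times(-1/\epsilon,1/\epsilon)$.

Li \cite{Li22} conjectured that a closed $(n+\frac{n-2}{n})$-positive manifold is diffeomorphic to a spherical space form. The threshold is that of $\Sph^{n-1}\times\Sph^1$. He proved the conjecture for $n=3$, where the Ricci flow converges, and for $n=4$, where its singularities can be removed by surgery along necks. Fluck and Li \cite{FL24} showed that the three-dimensional Ricci flow preserves $\alpha$-positivity for every $\alpha$, and asked what happens in higher dimensions; see also \cite{Li25}.

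This raises three questions about the flow of a metric satisfying Li's condition. Does it converge? If not, are its singularities of neck type? Is the condition preserved? In high dimensions all three answers are negative, even under much stronger hypotheses.

\begin{theorem}\label{thm:main}
There are constants $C$ and $n_0$ such that the following hold for all $n\ge n_0$.
\begin{enumerate}
\item The sphere $\Sph^n$ carries an $O(n-1)$-invariant, $C\sqrt n$-positive metric whose Ricci flow becomes singular in finite time while the diameter stays bounded away from zero. In particular, the normalized Ricci flow does not converge.
\item The sphere $\Sph^n$ carries a $Cn^{2/3}$-positive metric whose Ricci flow becomes singular in the same way and, for some $\epsilon=\epsilon(n)>0$, contains no $\epsilon$-neck at any time. Every blow-up limit is noncompact, and none is the round cylinder $\Sph^{n-1}\times\R$ or the Bryant soliton.
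\item For every $\alpha\in[C\sqrt n,\,2n-8]$, and in particular for $\alpha=n+\frac{n-2}{n}$, the Ricci flow on $\Sph^n$ does not preserve $\alpha$-positivity.
\end{enumerate}
\end{theorem}

Within the symmetry class of part (1), the order $\sqrt n$ cannot be lowered. Here $O(n-1)$ acts on $\Sph^n\subset\R^2\times\R^{n-1}$ through the second factor.

\begin{theorem}\label{thm:conv}
Let $n\ge5$. The normalized Ricci flow of every $O(n-1)$-invariant, $\sqrt{n-2}$-positive metric on $\Sph^n$ converges to a round metric.
\end{theorem}

All parts of Theorem \ref{thm:main} come from one construction.

\begin{lemma}\label{lem:key}
There are constants $C$ and $n_0$ with the following property. Let $k\in\{1,2\}$, $n\ge n_0$, and $m=n-2k$. Then $\Sph^n\subset\R^k\times\R^k\times\R^{m+1}$ carries a metric $g_0$, invariant under $O(k)\times O(k)\times O(m+1)$, such that:
\begin{enumerate}
\item $g_0$ is $Cn^{k/(k+1)}$-positive;
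\item the maximal Ricci flow $g(t)$, $t\in[0,T)$, with $g(0)=g_0$ has $T<\infty$ and $\inf_{t<T}\diam g(t)>0$;
\item at some point and some time, the operator $\Rtwo$ of $g(t)$ has at least $km$ nonpositive eigenvalues.
\end{enumerate}
\end{lemma}

The metric $g_0$ is that of a convex hypersurface in the product of $\R^{m+1}$ with a hyperbolic space of curvature $-\kappa$. It is fibered by round $m$-spheres. The hyperbolic factor affects only a bounded number of eigenvalues of $\Rtwo$, so $\alpha\approx\kappa$ suffices. Negative curvature allows the hypersurface to have a principal curvature of size $L$ at its waist and much smaller ones in two nearby regions. The squared radius of the fibers is initially larger at the waist, by about $1/\kappa$. During the flow the waist loses an extra amount of about $L/m$. It therefore shrinks first if $\kappa L\gg m$. We can afford $L=\sqrt m$ when $k=1$, which explains the threshold.

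\begin{remark}
We comment on the scope of these results and on earlier work.
\begin{enumerate}
\item We do not decide Li's conjecture, since all our examples are standard spheres. What we disprove is the convergence statement that holds for $\alpha\le\frac{10}3$ and the neck structure that holds for $\alpha\le4\frac12$. A proof of the conjecture by the Ricci flow of the given metric would have to handle other singularities. We do not know whether Theorem \ref{thm:conv} holds without symmetry.
\item Neckpinches for the Ricci flow were constructed by Simon \cite{Sim00} and by Angenent and Knopf \cite{AK04}, starting from metrics that already have a neck. Our initial metrics have positive Ricci curvature, by \cite{Li22}. Examples in which the flow destroys positive Ricci curvature go back to B\"ohm and Wilking \cite{BW07}. The mechanism used here is related to the loss of concavity under the heat flow on curved spaces \cite{ITT24}. Our barriers are modelled on the comparison argument for dumbbells under mean curvature flow \cite{Gra89}, with solutions of the heat equation replacing the ambient coordinates.
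\item The proof of Theorem \ref{thm:conv} uses the linear transformations of B\"ohm and Wilking \cite{BW08} and a compactness theorem of Ni and Wu \cite{NW07}.
\end{enumerate}
\end{remark}

Section 2 collects the algebraic and parabolic facts we need. In Section 3 we prove Lemma \ref{lem:key}, deduce Theorem \ref{thm:main}, and then prove Theorem \ref{thm:conv}.

\section{Preliminaries}

\subsection{The curvature operator of the second kind}

Let $R$ be an algebraic curvature tensor on a Euclidean space $V$, with the sign for which $R_{ijij}>0$ on the round sphere. We put $|R|^2=\sum R_{ijkl}^2$ and identify $R$ with its curvature operator on $\Lambda^2V$. For symmetric endomorphisms $h,h'$ we set
\[
(h\wedge h')(v\wedge w)=\tfrac12(hv\wedge h'w+h'v\wedge hw).
\]
The operator $\Rtwo$ is defined on $S^2_0(V)$ by the bilinear form
\[
\Rtwo(\varphi,\psi)=\sum R_{ijkl}\varphi_{il}\psi_{jk}.
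\]
We use the fact that the sum of the $j$ smallest eigenvalues of a symmetric operator is the minimum of its traces on $j$-dimensional subspaces.

Suppose that $V=\cH\oplus\cV$ is an orthogonal splitting with $\dim\cH=d\le4$ and $\dim\cV=m\ge3$, and that $R$ is invariant under $O(\cV)$. Then $R$ is determined by three pieces of data: its restriction $R^{\cH}$ to $\cH$, the constant sectional curvature $c$ of $\cV$, and the symmetric form $B$ on $\cH$ given by
\[
R(e,v,e',v')=B(e,e')\langle v,v'\rangle,\qquad e,e'\in\cH,\quad v,v'\in\cV.
\]
For a warped product $\bar g+w^2g_{\Sph^m}$ one has $B=-\bar\nabla^2w/w$.

\begin{lemma}\label{lem:eig}
In this situation the spectrum of $\Rtwo$ consists of the eigenvalues of $B$, each with multiplicity $m$, the number $c$ with multiplicity $\frac{(m-1)(m+2)}2$, and at most ten further eigenvalues. The latter are bounded in absolute value by $C(|R^{\cH}|+|B|+|c|)$, where $C$ is an absolute constant.
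\end{lemma}

\begin{proof}
The space $S_0^2(V)$ is the orthogonal sum of $\cH\odot\cV$, of $S^2_0(\cV)$, and of
\[
\mathcal E=\Big\{h-\frac{\tr h}{m}\,g_{\cV}\ :\ h\in S^2(\cH)\Big\}.
\]
These are distinct isotypic components for $O(\cV)$, so $\Rtwo$ preserves each of them. It acts as $B\otimes\id$ on the first and as $c\cdot\id$ on the second. On $\mathcal E$, which has dimension at most ten, its quadratic form is
\[
\sum R^{\cH}_{ijkl}h_{il}h_{jk}+2(\tr h)\langle B,h\rangle-\frac{m-1}{m}\,c\,(\tr h)^2 .
\]
The element of $\mathcal E$ corresponding to $h$ has norm at least $|h|$, and the bound follows.
\end{proof}

\subsection{The heat equation along the Ricci flow}

Let $g(t)$, $t\in[0,T)$, be a maximal Ricci flow on a closed manifold, and put $\Box=\partial_t-\Delta_{g(t)}$. The \emph{heat extension} of a smooth function $\phi$ is the solution of $\Box\phi=0$ with this initial value. We denote it by the same letter. By uniqueness, it inherits every symmetry of the initial data.

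The following formulas are standard \cite{CLN06}. It matters that the constants do not depend on the dimension:
\begin{equation}\label{eq:std}
\Box|R|^2\le16|R|^3,\qquad
\Box|\nabla\phi|^2=-2|\nabla^2\phi|^2,\qquad
\Box|\nabla^2\phi|^2\le4|R|\,|\nabla^2\phi|^2 .
\end{equation}
The two inequalities follow by Cauchy--Schwarz from the evolution equation of $R$ and from the Lichnerowicz heat equation for $\nabla^2\phi$.

If $|\nabla\phi|\le1$ at $t=0$, then this remains true by \eqref{eq:std}. In that case
\begin{equation}\label{eq:barriers}
-2\le\Box\phi^2=-2|\nabla\phi|^2\le0,\qquad
\Box\big(e^{mt}\cosh(\sqrt m\,\phi)\big)\ge0\quad\text{for all }m>0.
\end{equation}

Now let the flow be on $\Sph^n\subset\R^{n-m}\times\R^{m+1}$ and invariant under $O(m+1)$, with $m\ge3$. Away from the fixed points, $g(t)$ is a warped product $\bar g+w^2g_{\Sph^m}$. The function $u=w^2$ is smooth on all of $\Sph^n$, because $mu$ is the sum of the squared lengths of the standard Killing fields. We have
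\begin{align*}
\partial_tu&=2w\bar\Delta w-2(m-1)(1-|\nabla w|^2),\\
\Delta u&=2w\bar\Delta w+2(m+1)|\nabla w|^2 .
\end{align*}
Hence $\Box u=-2(m-1)-4|\nabla w|^2$ where $w>0$; compare \cite{AK04}. By continuity,
\begin{equation}\label{eq:u}
\Box u\le-2(m-1)\qquad\text{everywhere.}
\end{equation}

\section{Proofs of the main results}

\subsection{Proof of Lemma \ref{lem:key}}

Let $A\ge1$ be a constant, to be fixed in Step 5, and set
\[
L=m^{1/(k+1)},\qquad \kappa=\frac{Am}{L}.
\]
We always take $m$ so large, depending on $A$, that $64\kappa\le m$. Note that
\[
1\le L\le\kappa,\qquad L^2\le m,\qquad\text{and}\qquad L^2\le\kappa\ \text{ if }k=2 .
\]
In Steps 1--4, the letters $C$ and $C_0$ denote constants independent of both $A$ and $m$.

\medskip\noindent\textbf{Step 1. The hypersurface.}
Let $(\mathbb H^{2k},g_H)$ be the hyperboloid
\[
x_0=\sqrt{1+|x'|^2+|x''|^2},\qquad x'=(x_1,\dots,x_k),\quad x''=(x_{k+1},\dots,x_{2k}),
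\]
of curvature $-1$. Put
\[
z_a=\frac{x_a}{x_0},\qquad s=|z''|^2<1,\qquad \omega_a=x_0\,dz_a=dx_a-z_a\,dx_0 .
\]
Every coordinate satisfies $\nabla^2x_a=x_ag_H$. For $a,b\ge1$ we have
\[
|dx_0|^2=x_0^2-1,\qquad \langle\omega_a,dx_0\rangle=z_a,\qquad\langle\omega_a,\omega_b\rangle=\delta_{ab}-z_az_b .
\]
Define
\[
f=x_0+L\frac{|x''|^2}{x_0}=x_0(1+Ls).
\]
Then $df=(1+Ls)\,dx_0+2L\sum_{a>k}z_a\omega_a$. Since $f$ is homogeneous of degree one in $x$, a direct computation gives
\begin{equation}\label{eq:f}
\nabla^2f=fg_H+\frac{2L}{x_0}\sum_{a>k}\omega_a\otimes\omega_a,
\qquad |df|^2=f^2-1+q,
\end{equation}
where $q=2Ls+L^2s(4-s)$. Thus $3L^2s\le q\le6L^2s$.

Let $X=(\mathbb H^{2k},g_X)$ with $g_X=\kappa^{-1}g_H$, and put $F=(f-1)/\kappa\ge0$. By \eqref{eq:f},
\[
\nabla^2F=fg_X+\Omega,\qquad 0\le\Omega\le\frac{2L}{x_0}\,g_X,\qquad \operatorname{rank}\Omega\le k .
\]
We define
\[
M=\{(x,y)\in X\times\R^{m+1}:\ \Phi(x,y)=1\},\qquad \Phi=F(x)+|y|^2,
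\]
and let $g_0$ be the induced metric. The function $\Phi$ is proper, strictly convex, and invariant under $O(k)\times O(k)\times O(m+1)$. Radial projection from its minimum point therefore identifies $M$ equivariantly with $\Sph^n$.

On $M$ we have $0\le F\le1$ and $1\le f\le\kappa+1$. Put $\rho=|\nabla\Phi|$. Then
\begin{equation}\label{eq:rho}
\rho^2=4|y|^2+\frac{f^2-1+q}{\kappa}=4-2F+\kappa F^2+\frac q\kappa .
\end{equation}
Since $f^2\le2+2\kappa^2F^2$, it follows that
\begin{equation}\label{eq:rho2}
\rho^2\ge2,\qquad f^2\le2\kappa\rho^2,\qquad 3L^2s\le\kappa\rho^2 .
\end{equation}

\medskip\noindent\textbf{Step 2. The curvature of $g_0$.}
At a point with $w=|y|>0$, split $TM=\cH\oplus\cV$, where $\cV$ is tangent to the $O(m+1)$-orbit. Let $P$ be the pullback of $g_X$ to $\cH$, so that $P+dw^2=g_0$ on $\cH$. The second fundamental form $h$ of $M$ equals $2\rho^{-1}g_0$ on $\cV$ and $\rho^{-1}H$ on $\cH$, where
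\[
H=fP+E,\qquad E=2\,dw^2+\Omega .
\]
In particular $g_0\le H\le(f+2+2L)g_0$ on $\cH$. The Gauss equation gives
\begin{equation}\label{eq:gauss}
c=\frac4{\rho^2},\qquad B=\frac{2H}{\rho^2},\qquad
\rho^2R^{\cH}=H\wedge H-\kappa\rho^2P\wedge P .
\end{equation}
We claim that
\begin{equation}\label{eq:RH}
\rho^2|R^{\cH}|\le C\kappa .
\end{equation}

If $k=2$, we write
\[
\rho^2R^{\cH}=(f^2-\kappa\rho^2)P\wedge P+2fP\wedge E+E\wedge E .
\]
By \eqref{eq:rho}, $|f^2-\kappa\rho^2|\le4\kappa+1+6L^2$. The operator norm of $E$ is at most $2+2L/x_0$, and that of $fE$ is at most $2f+2L(1+Ls)$. Since $L^2\le\kappa$, this proves \eqref{eq:RH}.

If $k=1$, then $\dim\cH=2$ and $\det P=4|y|^2/\rho^2$. So the sectional curvature of $\cH$ is $\rho^{-2}(\det H-4\kappa|y|^2)$. The form $fP+\Omega$ is the pullback of $\nabla^2F$, and $\Omega$ has rank at most one. Therefore
\begin{align*}
0\le\det H&\le\det(fP+\Omega)+2\tr(fP+\Omega)\\
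&\le\frac4{\rho^2}\,f\Big(f+\frac{2L}{x_0}\Big)+4f+4L
=\frac{4(f^2+2L+2L^2s)}{\rho^2}+4f+4L .
\end{align*}
By \eqref{eq:rho2} this is at most $C\kappa$, which proves \eqref{eq:RH} in this case too.

We also have $2\rho^{-2}\le B\le C\kappa\rho^{-2}$. By Lemma \ref{lem:eig}, all but at most ten eigenvalues of $\Rtwo$ are at least $2\rho^{-2}$, and the others are at least $-C\kappa\rho^{-2}$. By continuity the same holds where $y=0$. Hence
\begin{equation}\label{eq:alpha}
g_0\text{ is $C\kappa$-positive.}
\end{equation}

For later use, \eqref{eq:rho2} gives $|H|^2\le Cm\rho^2$. Thus $|h|^2\le Cm$ and $|B|^2\le Cm$, and
\begin{equation}\label{eq:norm}
|R|^2=|R^{\cH}|^2+4m|B|^2+2m(m-1)c^2\le Cm^2 .
\end{equation}

\medskip\noindent\textbf{Step 3. A gradient bound for short times.}
Let $\xi_a=z_a/\sqrt\kappa$ for $1\le a\le2k$, grouped as $\xi'$ and $\xi''$, and write $\xi=\xi_{2k}$. On $X$,
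\[
|\nabla\xi_a|^2=(1-z_a^2)(1-|z|^2)\le1,\qquad
\langle\nabla\xi,\nabla F\rangle=\frac{1+2L-Ls}{x_0}\,\xi .
\]
Subtracting the normal component, we obtain on $(M,g_0)$
\begin{equation}\label{eq:grad0}
|\nabla\xi|^2\ge1-2|z|^2-\tfrac92L^2\xi^2\ge1-2\kappa|\xi'|^2-7m|\xi''|^2 .
\end{equation}
The identity $x_0\nabla^2z_a=-(dx_0\otimes dz_a+dz_a\otimes dx_0)$ shows that $|\nabla^2\xi|\le2\sqrt\kappa$ on $X$. The Hessian on $M$ differs from the restriction of this one by $(\partial_\nu\xi)h$, where $\nu$ is the unit normal. Together with Step 2, this gives a constant $C_0\ge1$ with
\[
|R|\le C_0m,\qquad|\nabla^2\xi|^2\le C_0m\qquad\text{on }(M,g_0).
\]
Set
\[
\delta=\frac1{16C_0+100},\qquad\tau=\frac\delta m,\qquad\varepsilon=\frac{L\tau}{4}=\frac{\delta L}{4m}.
\]
The number $\delta$ does not depend on $A$ or $m$.

Let $g(t)$, $t\in[0,T)$, be the maximal Ricci flow from $g_0$, and pass to the heat extensions of the $\xi_a$. By \eqref{eq:std} we have $T>\tau$, and on $[0,\tau]$
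\[
|R|\le2C_0m,\qquad|\nabla^2\xi|^2\le C_0me^{8C_0\delta}\le2C_0m .
\]
Hence, by \eqref{eq:std} and \eqref{eq:barriers},
\[
\Box\big(|\nabla\xi|^2+2\kappa|\xi'|^2+7m|\xi''|^2\big)\ge-(4C_0+36)m\qquad\text{on }[0,\tau].
\]
The function in parentheses is at least $1$ initially, by \eqref{eq:grad0}. So it is at least $\frac12$ on $[0,\tau]$. Consequently
\begin{equation}\label{eq:boxxi}
\Box|\xi''|^2\le-2|\nabla\xi|^2\le-1+4\kappa|\xi'|^2+14m|\xi''|^2\qquad\text{on }[0,\tau].
\end{equation}

\medskip\noindent\textbf{Step 4. The waist shrinks early.}
Let $u$ be the squared radius of the $O(m+1)$-orbits in $g(t)$, and put
\[
U(t)=1-2(m-1)t .
\]
Initially $u=1-F\le1$. By \eqref{eq:u} we get $0\le u\le U$, so $T\le\frac1{2(m-1)}\le\frac1m$.

With $\sigma=\min\{t,\tau\}$, define
\[
\Psi=e^{-14m\sigma}|\xi''|^2+\frac\sigma2-4\kappa\sigma\,(|\xi'|^2+4t).
\]
By \eqref{eq:barriers}, $\Box(|\xi'|^2+4t)\ge0$ and $\Box|\xi''|^2\le0$. Thus $\Box\Psi\le0$ for $t>\tau$. For $t<\tau$ we use \eqref{eq:boxxi} and $\frac12\le e^{-14mt}\le1$ to get
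\[
\Box\Psi\le\Big(-\frac12+4\kappa|\xi'|^2\Big)+\frac12-4\kappa|\xi'|^2=0 .
\]
At $t=0$ we have $F\ge Ls/\kappa=L|\xi''|^2$, that is, $u+L\Psi\le1$. The maximum principle, applied on $[0,\tau]$ and then on $[\tau,T)$, gives
\[
u+L\Psi\le U\qquad\text{on }M\times[0,T).
\]

Let $\Sigma=M\cap\{x'=0\}$ be the fixed set of the first factor $O(k)$. By symmetry, $\xi'=0$ on $\Sigma$ at all times. For $t\ge\tau$ it follows that $\Psi\ge\frac\tau2-16\kappa\tau t\ge\frac\tau4$ on $\Sigma$, because $16\kappa t\le16\kappa/m\le\frac14$. Therefore
\begin{equation}\label{eq:waist}
u\le U(t)-\varepsilon\qquad\text{on }\Sigma\times[\tau,T).
\end{equation}
Since $u\ge0$ and $U$ is decreasing, we conclude that
\begin{equation}\label{eq:U}
U(t)\ge\varepsilon\qquad\text{for all }t\in[0,T).
\end{equation}

\medskip\noindent\textbf{Step 5. The regions beside the waist survive.}
We now fix
\[
\Lambda=\frac{1000}{\delta},\qquad A=\frac{100\Lambda}{\delta},\qquad r=\frac{\arsinh\Lambda}{\sqrt\kappa}.
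\]
Consider the signed distances in $X$ to the coordinate hyperplanes,
\[
\zeta=\frac{\arsinh x_1}{\sqrt\kappa},\qquad\eta_a=\frac{\arsinh x_a}{\sqrt\kappa}\quad(2\le a\le2k).
\]
They are smooth and their gradients have norm one.

Suppose that $|\zeta-r|$ and all $|\eta_a|$ are at most $\kappa^{-1/2}$. Then $\Lambda/3\le x_1\le3\Lambda$ and $|x_a|\le\frac65\sqrt\kappa\,|\eta_a|$ for $a\ge2$. Hence $\Lambda/3\le x_0\le4\Lambda$, and
\[
F\le\frac{4\Lambda}{\kappa}+\frac{5L}{\Lambda}|\eta|^2 .
\]
At all other points of $M$, we have $F\le1\le\Theta|_{t=0}$, where
\[
\Theta=2e^{mt-\sqrt{m/\kappa}}\Big(\cosh\big(\sqrt m(\zeta-r)\big)+\sum_{a=2}^{2k}\cosh(\sqrt m\,\eta_a)\Big).
\]

Pass to the heat extensions of $\zeta$, of the $\eta_a$, and of the $m+1$ components of $y$. All have gradient of norm at most one. By \eqref{eq:barriers}, the function
\[
|y|^2+2(m+1)t+\frac{5L}{\Lambda}\big(|\eta|^2+6t\big)+\Theta
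\]
is a supersolution of the heat equation. We have just seen that it is at least $1-4\Lambda/\kappa$ at $t=0$, so this bound persists. Using $t\le1/m$, we find that at any point where $\eta=0$ and $\zeta=r$,
\[
|y|^2\ge U(t)-\frac Lm\Big(\frac{4\Lambda}{A}+\frac{30}{\Lambda}+\frac4L+\frac{22m}{L}e^{-\sqrt{m/\kappa}}\Big).
\]
The first two terms in parentheses add up to $0.07\,\delta$. The last two tend to zero as $m\to\infty$, because $m/\kappa=L/A$ is a fixed multiple of a positive power of $m$. For large $m$ the sum is therefore at most $\delta/8$. With \eqref{eq:U} we obtain
\begin{equation}\label{eq:bulb}
|y|^2\ge U(t)-\frac\varepsilon2\ge\frac\varepsilon2\qquad\text{wherever }\eta=0\text{ and }\zeta=r .
\end{equation}

\medskip\noindent\textbf{Step 6. Conclusion.}
The constant $A$ is now fixed, so assertion (1) follows from \eqref{eq:alpha}.

Let $\gamma\subset M$ be the arc defined, in the initial coordinates, by $x_a=0$ for $a\ge2$ and $y=(y_1,0,\dots,0)$ with $y_1\ge0$. Its endpoints $p_\pm$ are the points with $y=0$ and $\pm x_1>0$. It meets $\Sigma$ in one point $o$. By symmetry, the heat extensions satisfy, at all times,
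\[
\eta=0\text{ on }\gamma,\qquad y(p_\pm)=0,\qquad\zeta(o)=0,\qquad\zeta(p_-)=-\zeta(p_+).
\]
Initially $x_0(p_+)=\kappa+1$. Hence $x_1(p_+)>\kappa\ge\Lambda$ and $\zeta(p_+)>r$. By \eqref{eq:bulb}, $\zeta(p_+)$ can never equal $r$. So $\zeta(p_+)>r$ on $[0,T)$. As $|\nabla\zeta|\le1$, we get
\[
\diam g(t)\ge d_{g(t)}(p_+,p_-)\ge2r\qquad\text{for all }t\in[0,T).
\]
Together with $T\le1/m$, this is assertion (2).

For assertion (3), we work at time $\tau$. There is a point $q_+\in\gamma$ between $o$ and $p_+$ with $\zeta(q_+)=r$. Let $q_-$ be its mirror image under $x_1\mapsto-x_1$. The map $y$ is equivariant and its components are $1$-Lipschitz, so $|y|\le w$ on each orbit. By \eqref{eq:waist} and \eqref{eq:bulb},
\[
u(o)\le U(\tau)-\varepsilon<U(\tau)-\frac\varepsilon2\le u(q_\pm).
\]
Hence $w|_\gamma$ has a local minimum at an interior point $p$, and $w(p)>0$.

The arc $\gamma$ lies in the one-dimensional fixed set of $O(k-1)\times O(k)\times O(m)$. It is therefore a geodesic, and $\nabla w$ is tangent to it. It follows that $\nabla w(p)=0$ and $\nabla^2w(\dot\gamma,\dot\gamma)\ge0$ at $p$.

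Now let $k=2$. If $p=o$, the first factor $O(2)$ rotates $\dot\gamma$ in a horizontal two-plane, on which $\nabla^2w\ge0$. If $p\ne o$, its Killing field $Y$ is nonzero at $p$, horizontal, and orthogonal to $\gamma$. Differentiating $\langle Y,\nabla w\rangle=0$ gives $\nabla^2w(Y,\cdot)=0$ at $p$.

In all cases, $B=-\nabla^2w/w$ is nonpositive on a $k$-dimensional subspace of $\cH$. Lemma \ref{lem:eig} then yields $km$ nonpositive eigenvalues of $\Rtwo$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For part (2), we show that the symmetry alone excludes necks.

\begin{lemma}\label{lem:noneck}
For $n\ge7$ there is $\epsilon(n)>0$ such that no metric on $\Sph^n\subset\R^2\times\R^2\times\R^{n-3}$ invariant under $G=SO(2)\times SO(2)\times SO(n-3)$ contains an $\epsilon(n)$-neck.
\end{lemma}

\begin{proof}
Otherwise there are $G$-invariant metrics $g_i$ and necks on which, after scaling, the $g_i$ converge smoothly on compact sets to $Z=\Sph^{n-1}\times\R$. Fix $p\in Z$. A Killing field is determined by its value and covariant derivative at one point. So for each $i$ we can choose a basis of the Lie algebra of $G$ whose Killing fields have orthonormal $1$-jets at $p$, and whose first two elements span the center.

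The $1$-jet of a Killing field satisfies a linear ODE along curves, with coefficients given by the curvature. A subsequence of these bases therefore converges smoothly to linearly independent Killing fields on $Z$. They span a space $\mathfrak k$ with
\[
\dim\mathfrak k=\dim G=2+\tfrac12(n-3)(n-4).
\]
The first two limit fields span an abelian algebra $\mathfrak a$ that commutes with $\mathfrak k$.

A cross-section of a neck separates $\Sph^n$, and Killing fields are divergence free. So their flux through it vanishes, and the same holds in the limit. The Killing fields of $Z$ form the algebra $\mathfrak{so}(n)\oplus\R$, where the second summand generates translations. Vanishing flux means that $\mathfrak k\subset\mathfrak{so}(n)$.

The two-dimensional algebra $\mathfrak a$ has at least two nonproportional weights on $\R^n$. Its centralizer in $\mathfrak{so}(n)$ is thus of the form
\[
\mathfrak{so}(n-2e)\oplus\mathfrak u(e_1)\oplus\dots\oplus\mathfrak u(e_l),\qquad l\ge2,\quad e=e_1+\dots+e_l\in[2,n/2].
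\]
Its dimension is at most $\frac12(n-2e)(n-2e-1)+(e-1)^2+1$. This is a convex function of $e$, so it is at most
\[
\max\Big\{2+\tfrac12(n-4)(n-5),\ \big(\tfrac n2-1\big)^2+1\Big\}.
\]
For $n\ge7$ this is less than $\dim\mathfrak k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Take the metric of Lemma \ref{lem:key} with $k=1$. Since $T<\infty$, the curvature is unbounded as $t\to T$, while the diameter is bounded below. The scale-invariant quantity $(\diam g(t))^2\max|R|$ is therefore unbounded. So no rescaling of the flow converges smoothly.

(2) Take $k=2$. The flow remains invariant under the group of Lemma \ref{lem:noneck}, so it never contains an $\epsilon(n)$-neck. Consider a smooth pointed limit of metrics $Q_ig(t_i)$ with $Q_i\to\infty$. It is noncompact, since the diameters tend to infinity. It is neither the cylinder nor the Bryant soliton, because both contain $\epsilon$-necks for every $\epsilon>0$.

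(3) A metric for which $\Rtwo$ has $km$ nonpositive eigenvalues at some point is not $\alpha$-positive for any $\alpha\le km$. The case $k=1$ of Lemma \ref{lem:key} thus covers $C\sqrt n\le\alpha\le n-2$. The case $k=2$ covers $Cn^{2/3}\le\alpha\le2n-8$. These ranges overlap for large $n$.
\end{proof}

\subsection{Optimality of \texorpdfstring{$\sqrt n$}{sqrt n} for \texorpdfstring{$O(n-1)$}{O(n-1)}-invariant metrics}

We use two published results. Write $Q(S)=S^2+S^\#$, so that in a moving frame the Ricci flow satisfies $(\partial_t-\Delta)R=2Q(R)$. Let $I=\id\wedge\id$, and let $S_I$ be the component of $S$ along $I$.

The first is due to B\"ohm and Wilking \cite[Theorem 2]{BW08}. For $b>0$ and $2a=2b+(n-2)b^2$, consider the equivariant linear isomorphism
\begin{equation}\label{eq:ell}
\ell(S)=S+2b\Ric(S)\wedge\id+2(n-1)(a-b)S_I .
\end{equation}
Then $\ell^{-1}Q(\ell S)=Q(S)+D(S)$, where
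\[
D(S)=2a\Ric\wedge\Ric+2b^2\Ric_0^2\wedge\id+\frac{b^2\big(2-4b-n(n-2)b^2\big)}{n+2n(n-1)a}\,|\Ric_0|^2I .
\]
Here $\Ric=\Ric(S)$ and $\Ric_0$ is its traceless part. For small $b$, it follows that
\begin{equation}\label{eq:D}
D(S)>0\qquad\text{whenever }\Ric(S)\ge0\text{ and }\Ric(S)\ne0 .
\end{equation}

The second is due to Ni and Wu \cite[Theorem 3.1]{NW07}. A complete manifold of dimension at least three, with bounded curvature and $R\ge\theta R_I>0$ for a constant $\theta>0$, is compact.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Put $m=n-2\ge3$ and $j=\lceil\sqrt m\,\rceil$. Then $2\le j\le m$ and $(j-1)^2\le m$.

Let $\mathcal P$ be the set of curvature tensors that are $O(\cV)$-invariant for some splitting $\cH\oplus\cV$ with $\dim\cH=2$. The maps $\ell^{\pm1}$ preserve $\mathcal P$. By symmetry, the curvature tensor of $g(t)$ lies in $\mathcal P$ at every point and time.

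A tensor $S\in\mathcal P$ is diagonal on $\Lambda^2$. Its eigenvalues are the curvature $K$ of $\cH$, with multiplicity one, the eigenvalues $\beta_1\le\beta_2$ of $B$, each with multiplicity $m$, and $c$, with multiplicity $\frac{m(m-1)}2$. With $\mu=\min\{\beta_1,c\}$, the sum of its $j$ smallest eigenvalues is
\[
\sigma_j(S)=\min\{K,\mu\}+(j-1)\mu .
\]
For a diagonal tensor one has $Q(S)_{pq}=S_{pq}^2+\sum_{i\ne p,q}S_{pi}S_{qi}$. So $Q(S)$ is diagonal in the same basis, with entries
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_K&=K^2+m\beta_1\beta_2,& Q_{\beta_1}&=\beta_1^2+K\beta_2+(m-1)c\beta_1,\\
Q_c&=(m-1)c^2+\beta_1^2+\beta_2^2,& Q_{\beta_2}&=\beta_2^2+K\beta_1+(m-1)c\beta_2 .
\end{aligned}
\end{equation}
If $\sigma_j(S)\ge0$, then $\mu\ge0$ and $K\ge-(j-1)\mu$. In particular, $\Ric(S)\ge0$.

The initial metric is $j$-positive. By Lemma \ref{lem:eig}, $\mu$ is an eigenvalue of $\Rtwo$ of multiplicity at least $j$, so $\mu>0$. Take the trace of $\Rtwo$ over $j-1$ corresponding eigentensors and a unit tensor in $S^2_0(\cH)$. This gives $K+(j-1)\mu>0$. Hence $\sigma_j(R)>0$ at $t=0$.

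Fix $b>0$ so small that \eqref{eq:D} holds and that $S=\ell^{-1}R$ satisfies $\sigma_j(S)>0$ at $t=0$. Along the flow,
\[
(\partial_t-\Delta)S=2\big(Q(S)+D(S)\big).
\]
The scalar curvature of $S$ is a positive multiple of that of $R$, so it stays positive. In particular, the maximal time $T$ is finite.

\emph{We claim that $\sigma_j(S)>0$ on $[0,T)$.} Otherwise, consider a point at the first time when $\sigma_j(S)=0$. Let $W\subset\Lambda^2$ be any $j$-plane there with $\tr_WS=0$. Extending $W$ by radial parallel transport shows that $\tr_W(\partial_t-\Delta)S\le0$. Since $D(S)>0$ by \eqref{eq:D}, we get
\[
\tr_WQ(S)<0\qquad\text{for every such }W .
\]
If $\mu=0$, then $K\ge0$. All entries in \eqref{eq:Q} are then nonnegative, which is a contradiction.

If $\mu>0$, then $K=-(j-1)\mu$. Take $W$ to be spanned by $\Lambda^2\cH$ and $j-1$ basis vectors with eigenvalue $\mu$. When $\mu=c$, the trace is $Q_K+(j-1)Q_c\ge0$. When $\mu=\beta_1$, it is
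\[
Q_K+(j-1)Q_{\beta_1}\ge m\beta_1\beta_2+(j-1)K\beta_2=\big(m-(j-1)^2\big)\beta_1\beta_2\ge0 .
\]
Both cases are contradictory, and the claim follows.

It follows that the only eigenvalue of $S$ that can be negative is $K$, and that $Q_K\ge0$ and $D(S)>0$ everywhere. Choose $C_1>0$ with $S>-C_1I$ at $t=0$. The same first-time argument, with $W=\Lambda^2\cH$, shows that
\begin{equation}\label{eq:lower}
S>-C_1I\qquad\text{on }[0,T).
\end{equation}

Choose points $p_i$ and times $t_i\to T$ such that $|R|(p_i,t_i)$ is the maximum of $|R|$ on $\Sph^n\times[0,t_i]$, and rescale so that this maximum is one. By Perelman's no local collapsing theorem \cite{Per02} and Hamilton's compactness theorem \cite{Ham95}, a subsequence converges to a complete ancient flow. This limit has bounded curvature and is not flat at time zero.

By \eqref{eq:lower}, the limit satisfies $\ell^{-1}R\ge0$. Then \eqref{eq:ell} gives
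\[
R\ge\theta R_I\ge0,\qquad\theta=\frac{2(n-1)(a-b)}{1+2(n-1)a}>0 .
\]
The strong maximum principle shows that the scalar curvature of the limit is positive at time zero. By the theorem of Ni and Wu, the limit is compact. The convergence is therefore global, and $g(t_i)$ has positive curvature operator for large $i$. By \cite[Theorem 1]{BW08}, the normalized Ricci flow converges to a round metric.
\end{proof}

\begin{remark}
The coefficient $m-(j-1)^2$ shows where the threshold comes from. The negative curvature $K$ feeds into the smallest mixed curvature through the term $K\beta_2$. The flow compensates by raising $K$ at the rate $m\beta_1\beta_2$. This compensation is sufficient as long as $|K|\le\sqrt m\,\beta_1$, and Lemma \ref{lem:key} shows that the factor $\sqrt m$ cannot be replaced by a large multiple of itself.
\end{remark}

\end{document}
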